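\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\T{^{\top}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\dist}{dist}

\title{Bayes-optimal regression by penalized least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that penalized least squares can attain the Bayes risk of high-dimensional linear regression with Gaussian design. Convex penalties are known to fall short of this risk in general, while the nonconvex penalty known to reproduce the posterior mean must be rebuilt for each design matrix. For every bounded prior, with arbitrary dependence between coordinates, we construct a penalty that does not depend on the design and for which every global minimizer is close to the posterior mean, except near phase transitions. The construction rests on the correspondence between nonconvex penalties and convex potentials due to Gribonval and Nikolova. It is stable under misspecification of the prior, so that a single penalty is asymptotically optimal for all exchangeable priors on a cube at once. For bounded i.i.d.\ coefficients, we show that the penalty can be replaced by an explicit constraint: least squares over the rearrangements of one fixed vector is asymptotically Bayes-optimal.
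\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Penalization and posterior averaging are two standard ways of bringing prior information into a regression problem. The second is optimal for the quadratic loss. The first has the advantage that one regularizer serves for all design matrices. When the number of parameters is proportional to the number of observations, the two risks typically differ at leading order, and it has been asked how much of the difference the best penalty removes \cite{AG,CM}. For convex penalties, a gap remains in general.

This paper shows that the gap is caused by convexity alone, and not by the penalized least squares form of the estimator. Closing it does not even require knowing the law of the coefficients.

\subsection{Penalized least squares and the Bayes risk}

Let $\beta\in\RR^p$ be drawn from a prior $\pi$, and observe
\[
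y=X\beta+\sigma w,
\]
where $\sigma>0$ and the entries of $X\in\RR^{n\times p}$ and $w\in\RR^n$ are independent standard Gaussian variables, independent of $\beta$. With $n$ observations, the posterior mean is denoted $m_n$ and the Bayes risk is $R(n):=\EE\|\beta-m_n\|^2$. We normalize $\beta$ to lie in the closed unit ball $B$, so that $R$ is nonincreasing with values in $[0,1]$. We fix $\alpha\geq1$ and assume $n\geq2$ and $p\leq\alpha n$. The letter $C$ denotes constants that depend only on $\alpha$ and $\sigma$.

\begin{definition}
A proper function $\ph:\RR^p\to\RR\cup\{+\infty\}$ is a \emph{design-free penalty} if it is chosen without knowledge of $(X,y)$. An \emph{estimator associated with $\ph$} is any measurable $\hat b=\hat b(X,y)$ that is a global minimizer of
\[
L(b):=\|y-Xb\|^2+\ph(b).
\]
\end{definition}

The question is whether such an estimator can have risk $R(n)+o(1)$. The following is known.
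\begin{itemize}
\item Celentano and Montanari \cite{CM} consider i.i.d.\ coefficients whose law is not log-concave. At small noise, they prove that no convex penalty satisfying a mild technical condition succeeds. Limits of convex penalties under rotationally invariant designs are studied in \cite{TYR}.
\item Advani and Ganguli \cite{AG} derive an optimal separable penalty for log-concave laws by matching fixed points of message passing algorithms. See \cite{AKLZ} for a nonconvex version of this matching, and \cite{VDGK} for conditions under which such fixed points describe global minimizers.
\item For i.i.d.\ coefficients, Celentano, Fan, Lin and Mei \cite{CFLM} show that the TAP free energy has a \emph{local} minimizer near the posterior mean. Qiu and Sen \cite{QS} treat the spherical prior at large noise.
\item Gribonval \cite{G} and Gribonval and Machart \cite{GM} show that the posterior mean is exactly a penalized least squares estimator, with a penalty that \emph{depends on $X$}.
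\end{itemize}
The last fact is an instance of a general characterization, which is our starting point.

\begin{proposition}[{Gribonval and Nikolova \cite[Theorem 3(a)--(b) and Example 1]{GN}}]\label{prop:GN}
Fix $X\in\RR^{n\times p}$ and $f:\RR^n\to\RR^p$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item there is a proper $\ph$ such that $f(y)$ minimizes $\|y-Xb\|^2+\ph(b)$ for each $y$;
\item there is a convex l.s.c.\ function $g$ such that $X\T y\in\partial g(f(y))$ for each $y$.
\end{enumerate}
For any such $\ph$ and $g$, the function $\ph(b)+\|Xb\|^2-2g(b)$ is constant on each polygonally connected subset of $f(\RR^n)$.
\end{proposition}

The penalty is thus dictated by a convex potential. For the posterior mean this forces the exact penalty to vary with $X$ (Proposition~\ref{prop:exact}). It also gives a variational formula for that penalty, from which we extract a version that hardly varies with $X$. To state the outcome, let
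\[
h_n:=\lceil n^{9/10}\rceil,\qquad \Delta(n):=R(n-h_n)-R(n+h_n).
\]

\begin{theorem}\label{thm:prior}
For every prior $\pi$ on $B$ there is a design-free penalty, invariant under every orthogonal map that preserves $\pi$, such that each associated estimator satisfies
\begin{equation}\label{eq:excess}
\EE\|\hat b-\beta\|^2-R(n)=\EE\|\hat b-m_n\|^2\leq4\Delta(n)+Cn^{-1/10}\sqrt{\log n}.
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec:main} as a special case of our main result, Theorem~\ref{thm:main}. The term $\Delta(n)$ is small unless the Bayes risk drops abruptly near $n$. Since $R$ is monotone and bounded, telescoping shows that the average of $\Delta(n)$ over $N\leq n\leq2N$ is $O(N^{-1/10})$, uniformly in $\pi$. Hence, for $p\leq\alpha N$ and any prior, the excess risk is $O(N^{-1/20})$ for all but a fraction $O(N^{-1/20})$ of these sample sizes.

\begin{remark}
As $\pi$ is arbitrary, Gaussian rows with a known covariance $\Gamma$ are covered too. It suffices to apply the theorem to $\Gamma^{1/2}\beta$, and \eqref{eq:excess} then concerns the prediction risk.
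\end{remark}

\subsection{The case of exchangeable priors}

When the coordinates of $\beta$ are exchangeable, the penalty need not depend on the prior either.

\begin{theorem}\label{thm:universal}
There is a permutation-invariant penalty, depending only on $n,p,\alpha,\sigma$, for which \eqref{eq:excess} holds simultaneously for all exchangeable priors on the cube $[-p^{-1/2},p^{-1/2}]^p$.
\end{theorem}

Here $R$, $\Delta$ and $m_n$ refer to the true prior. This prior may be uniform on the rearrangements of a fixed vector, in which case the benchmark is an oracle that knows the entries of $\beta$ up to their order. In contrast with empirical Bayes methods such as \cite{FGSW}, no prior is estimated along the way.

The classical setting is $\beta=\theta/\sqrt p$, where $\theta_1,\dots,\theta_p$ are i.i.d.\ with a law $\nu$ that is not a point mass.

\begin{definition}
A ratio $\delta>0$ is \emph{regular} for $(\nu,\sigma)$ if there is a number $r$ such that $R(n)\to r$ whenever $p\to\infty$ and $n/p\to\delta$.
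\end{definition}

For bounded $\nu$, every $\delta$ outside a countable set is regular \cite{BKMMZ}; see also \cite{RP}. At a regular ratio $\Delta(n)\to0$. The penalty of Theorem~\ref{thm:universal} therefore attains the limiting Bayes risk $r$ for every $\nu$ on $[-1,1]$. Unbounded laws are handled by truncation.

\begin{corollary}\label{cor:iid}
Assume that $\nu$ has finite variance and that $n/p\to\delta$ with $\delta$ regular. Then there are permutation-invariant design-free penalties whose associated estimators satisfy $\EE\|\hat b-\beta\|^2\to r$.
\end{corollary}

Finally, the penalty can be made explicit. For $s\geq0$ and a standard Gaussian variable $G$ independent of $\theta_1$, let
\[
\eta_s(u):=\EE[\theta_1\mid\sqrt s\,\theta_1+G=u],\qquad
\mmse(s):=\EE\big(\theta_1-\eta_s(\sqrt s\,\theta_1+G)\big)^2.
\]

\begin{theorem}\label{thm:orbit}
Assume that $\nu$ is supported in $[-1,1]$ and that $n/p\to\delta$ with $\delta$ regular. There is a unique $s\geq0$ with $\mmse(s)=r$. Let $\mu$ be the law of $\eta_s(\sqrt s\,\theta_1+G)$, and let $a\in\RR^p$ be such that $\sqrt p\,a_i$ is the quantile of order $(i-\frac12)/p$ of $\mu$. If $\hat b$ minimizes $\|y-Xb\|$ among the rearrangements $b$ of $a$, then
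\[
\EE\|\hat b-m_n\|^2\to0\qquad\text{and}\qquad\EE\|\hat b-\beta\|^2\to r.
\]
\end{theorem}

This is established in Section~\ref{sec:orbit}. Outside a countable set of ratios, $s$ is the solution of $s(\sigma^2+\mmse(s))=\delta$ selected by the replica-symmetric formula \cite{BKMMZ}. The theorem includes the ratios at which approximate message passing does not reach the Bayes risk.

\subsection{Organization of the paper}

Section~\ref{sec:main} computes the exact penalty, builds the design-free one, and states Theorem~\ref{thm:main}. Theorems~\ref{thm:prior} and~\ref{thm:universal} and Corollary~\ref{cor:iid} are deduced there. Section~\ref{sec:orbit} uses the symmetry of the penalty to prove Theorem~\ref{thm:orbit}. The longer arguments are collected in the Appendix.

\subsection{Discussion}

Several ideas are borrowed. Restricting a free energy to nearly orthogonal replicas, so that it concentrates uniformly in its center, is due to Subag \cite{S} and Chen, Panchenko and Subag \cite{CPS} in spin glass theory. Our constraint on the covariance is a version of it. Lemma~\ref{lem:pin} is a variant of the pinning lemma \cite{M,EM}, and the treatment of a misspecified prior follows Barron's redundancy argument \cite{Ba}. Lemma~\ref{lem:cavity} is a form of the decoupling principle \cite{GV,CFLM}, for which we claim no novelty.

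What turns these tools into a statement about all global minimizers is the combination of a small reward for variance in the penalty with a validation argument on the last rows of $X$. The estimator itself does not split the sample.

The results are statistical, and we do not claim that the minimizers can be computed efficiently. Our penalties are not separable. Whether a penalty of the form $\sum_i\rho(b_i)$ suffices for every i.i.d.\ prior is a question that we do not settle.

\section{Main results}\label{sec:main}

\subsection{Detailed notations}

The observations are the first $n$ terms of an infinite sequence $(X_i,y_i)$ with $y_i=X_i\T\beta+\sigma w_i$. The first $k$ terms generate the $\sigma$-field $\F_k$. Given $\F_k$, the vector $\beta$ has mean $m_k$ and covariance $\Sigma_k$. Thus $R(k)=\EE\tr\Sigma_k$, and $\EE\|m_k-m_j\|^2=R(j)-R(k)$ for $j\leq k$.

A probability measure $Q$ on $B$ has mean $b_Q$ and covariance $\Sigma_Q$, with $\|\Sigma_Q\|_F\leq\tr\Sigma_Q\leq1$. Here $\|\cdot\|_F$ is the Frobenius norm. Relative entropy is denoted $\KL(\cdot\,|\,\cdot)$. We set
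\[
c_0:=2+\sqrt\alpha,\qquad\Lambda:=4c_0(c_0+\sigma)+1,\qquad
\G:=\{\|X\|_\op\leq c_0\sqrt n,\ \|w\|\leq2\sqrt n\}.
\]
Then $\PP(\G^c)\leq2e^{-n/2}$. On $\G$ we have $\|y-Xb\|\leq2(c_0+\sigma)\sqrt n$ for $b\in B$, so that
\begin{equation}\label{eq:lip}
b\mapsto\|y-Xb\|^2\ \text{ is $(\Lambda-1)n$-Lipschitz on $B$.}
\end{equation}
We write $\bar X$ for the projection of $X$, in Frobenius norm, onto the convex set $\{\|\cdot\|_\op\leq c_0\sqrt n\}$.

\subsection{The exact penalty and its convex potential}

For a fixed design, the posterior mean is $f_X(y)=\nabla\psi_X(X\T y/\sigma^2)$, where $\psi_X$ is the convex potential
\[
\psi_X(u):=\log\int\exp\Big(u\T x-\frac{\|Xx\|^2}{2\sigma^2}\Big)\,d\pi(x).
\]
Hence Proposition~\ref{prop:GN}(b) holds with $g=\sigma^2\psi_X^*$, where the star denotes convex conjugation. The vector $f_X(y)$ minimizes $\|y-Xb\|^2+\ph^0_X(b)$ with
\[
\ph_X^0(b):=2\sigma^2\psi_X^*(b)-\|Xb\|^2 .
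\]

\begin{proposition}\label{prop:exact}
Assume that the convex hull $K$ of the support of $\pi$ has non-empty interior.
\begin{enumerate}[\rm(a)]
\item For $b$ in the interior of $K$,
\begin{equation}\label{eq:exact}
\ph_X^0(b)=\min_{Q:\,b_Q=b}\big\{\tr(X\Sigma_QX\T)+2\sigma^2\KL(Q|\pi)\big\}.
\end{equation}
\item If $X\T X\succ X'^{\top}X'\succ0$, no penalty reproduces both $f_X$ and $f_{X'}$ exactly.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $\nabla\psi_X$ sends $\RR^p$ onto the interior of $K$ \cite[Chapter 9]{BN}. Write $b=\nabla\psi_X(u)$, and let $Q_u$ have density $\exp(u\T x-\|Xx\|^2/2\sigma^2-\psi_X(u))$ with respect to $\pi$. Its mean is $b$. For each $Q$ with mean $b$,
\[
\KL(Q|\pi)+\frac{\|Xb\|^2+\tr(X\Sigma_QX\T)}{2\sigma^2}
=\KL(Q|Q_u)+u\T b-\psi_X(u)=\KL(Q|Q_u)+\psi_X^*(b).
\]
This proves \eqref{eq:exact}, with minimizer $Q_u$.

(b) Both maps have the interior of $K$ as their image. If a penalty reproduced both, Proposition~\ref{prop:GN} would make $\ph_X^0-\ph^0_{X'}$ constant there. Let $Q$ and $Q'$ be the minimizers in \eqref{eq:exact} for $X$ and $X'$, and let $M:=X\T X-X'^{\top}X'$. Then
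\[
0<\tr(M\Sigma_Q)\leq\ph_X^0(b)-\ph_{X'}^0(b)\leq\tr(M\Sigma_{Q'}).
\]
Let $b$ tend to a point $e$ of maximal norm in $K$. Then $\tr\Sigma_{Q'}\leq\|e\|^2-\|b\|^2\to0$, so the difference is not constant.
\end{proof}

In particular, when $n\geq p$ no design-free penalty is exact for almost every $X$. However, \eqref{eq:exact} depends on $X$ only through $\tr(X\Sigma_QX\T)$, whose gradient $2X\Sigma_Q$ is small when $\|\Sigma_Q\|_F$ is small. This suggests the construction below.

\subsection{Main theorem}

Let $\Pi$ be a probability measure on $B$, which may differ from the true prior $\pi$. From now on, $K$ is the convex hull of the support of $\Pi$, a compact set. Fix $0<\eps\leq1$ and $0<\kappa\leq1/4$, and let
\[
\mathcal Q:=\{Q:\ \KL(Q|\Pi)<\infty,\ \|\Sigma_Q\|_F\leq\eps\}.
\]
This class is non-empty, since it contains $\Pi$ conditioned on any ball of radius $\sqrt\eps$ and positive mass.

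\begin{definition}\label{def:penalty}
For $b\in K$, let
\[
\ph_X(b):=\inf_{Q\in\mathcal Q}\Big\{\tr(X\Sigma_QX\T)+2\sigma^2\KL(Q|\Pi)-\kappa n\tr\Sigma_Q+\Lambda n\|b-b_Q\|\Big\}.
\]
The \emph{averaged penalty} is $\ph(b):=\EE\,\ph_{\bar X}(b)$ for $b\in K$, and $\ph(b):=+\infty$ otherwise.
\end{definition}

The averaged penalty is design-free. It is finite and $\Lambda n$-Lipschitz on $K$, so $L$ has a global minimizer. If an orthogonal map $O$ preserves $\Pi$, then $\ph_X(Ob)=\ph_{XO}(b)$, and $\bar XO$ has the same law as $\bar X$. Hence $\ph(Ob)=\ph(b)$.

\begin{theorem}\label{thm:main}
Let $L$ be built with the averaged penalty, and let $\beta$ have law $\pi$ on $B$. Let $q:B\to B$ be a Borel map with $\|q(x)-x\|\leq\eps/4$ on the support of $\pi$. Assume that $H:=\KL(q_\#\pi|\Pi)$ is finite, where $q_\#\pi$ is the law of $q(\beta)$. Let $1\leq h\leq n$ and $\ell\geq1$ be integers. Then there are a random point $b_0\in K$ and a random variable $U\geq0$ such that, almost surely,
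\begin{equation}\label{eq:growth}
\|b-m_n\|^2\leq U+\frac{2}{\kappa n}\big(L(b)-L(b_0)\big)_+,\qquad\forall b\in K.
\end{equation}
They satisfy
\begin{align}
\EE\,U&\leq4\big(R(n-h)-R(n+\ell)\big)+C\Big(\frac{\kappa n}{h}+\frac{\ell+H}{\kappa n}+\frac{\eps}{\kappa}\sqrt{\log\frac3\eps}+\frac1{\ell\eps^2}\Big),\label{eq:U}\\
\EE\|b_0-m_n\|^2&\leq2\big(R(n)-R(n+\ell)\big)+\eps^2.\label{eq:b0}
\end{align}
\end{theorem}

The proof is given in Appendix~\ref{app:main}.

\subsection{Specialization to known and unknown priors}

Take
\begin{equation}\label{eq:param}
\eps=n^{-3/10},\qquad\kappa=\tfrac14n^{-1/5},\qquad\ell=\lceil n^{7/10}\rceil,\qquad h=h_n.
\end{equation}
Then \eqref{eq:U} gives
\begin{equation}\label{eq:rate}
\EE\,U\leq4\Delta(n)+Cn^{-1/10}\sqrt{\log n}+Cn^{-4/5}H.
\end{equation}
Every global minimizer satisfies $\|\hat b-m_n\|^2\leq U$ by \eqref{eq:growth}. The equality in \eqref{eq:excess} is the orthogonality of $\beta-m_n$ to functions of $(X,y)$.

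\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Take $\Pi=\pi$ and $q$ the identity, so that $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $N:=\lceil2/\eps\rceil$, and consider the grid of vectors with entries in $\{j/(N\sqrt p):j\in\mathbb Z,\ |j|\leq N\}$. It splits into at most $(p+1)^{2N+1}$ orbits under permutations. Let $\Pi$ give the same mass to each orbit and be uniform on each of them.

Let $q$ round each coordinate to the nearest grid value on the cube, and be the identity elsewhere. Then $\|q(x)-x\|\leq1/(2N)\leq\eps/4$. If $\pi$ is exchangeable, $q_\#\pi$ is also uniform on each orbit. Therefore $H\leq(2N+1)\log(p+1)\leq Cn^{3/10}\log n$, and \eqref{eq:rate} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Let $M^2:=\EE\theta_1^2+1$, and let $\pi_0$ be the law of $\beta$ conditioned on $\|\beta\|\leq M$. By the law of large numbers in $L^1$,
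\[
\EE\big[(1+\|\beta\|^2)1_{\|\beta\|>M}\big]\to0.
\]
So the risks under $\pi$ and $\pi_0$ of an estimator bounded by $M$ differ by $o(1)$, uniformly in the estimator and the sample size. Also, the Bayes risk of $\pi$ is at least $\PP(\|\beta\|\leq M)$ times that of $\pi_0$. The two Bayes risks thus differ by $o(1)$, uniformly in the sample size. It remains to apply Theorem~\ref{thm:prior} to $\pi_0$, after dividing $\beta$, $y$ and $\sigma$ by $M$.
\end{proof}

\section{When does the penalty reduce to a constraint?}\label{sec:orbit}

A permutation-invariant penalty is constant on the set $O(a)$ of rearrangements of a vector $a$. If the posterior mean is known in advance to lie near one such orbit, the only role of the penalty is to select that orbit. We show that this happens for i.i.d.\ coefficients.

Throughout this section the assumptions of Theorem~\ref{thm:orbit} are in force. We fix $\alpha>1/\delta$ and use the averaged penalty with $\Pi=\pi$ and $q$ the identity. The first lemma provides the orbit. It is also needed with one coefficient removed.

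\begin{lemma}\label{lem:self}
Let $\beta=(\theta_1,\dots,\theta_{p'})/\sqrt p$ with $p'=p$ or $p'=p-1$. Assume that the Bayes risk of this model tends to $r$ along all sample sizes asymptotic to $\delta p$. Then there are deterministic vectors $a^\circ\in K$ and bounded deterministic numbers $\varrho_p$ such that, in probability,
\[
\dist(m_n,O(a^\circ))\to0\qquad\text{and}\qquad n^{-1/2}\|y-Xm_n\|-\varrho_p\to0 .
\]
\end{lemma}

The second lemma identifies the orbit.

\begin{lemma}\label{lem:cavity}
There is a unique $s\geq0$ with $\mmse(s)=r$, and the first coordinate of $\sqrt p\,m_n$ converges in law to $\mu$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:self} and~\ref{app:cavity}.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The coordinates of $m_n$ are exchangeable and bounded by $p^{-1/2}$. For each Lipschitz function $f$, the two lemmas give
\[
\frac1p\sum_if(\sqrt p\,a_i^\circ)=\EE f\big(\sqrt p\,(m_n)_1\big)+o(1)\to\int f\,d\mu .
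\]
So the empirical laws of $\sqrt p\,a^\circ$ and $\sqrt p\,a$ both converge to $\mu$ on $[-1,1]$. Their quadratic Wasserstein distance, which equals $\dist(a^\circ,O(a))$, tends to zero. Consequently, if $b'$ is a nearest point to $m_n$ in $O(a)$, then $\EE\|b'-m_n\|\to0$. Note that $O(a)\subset K$.

Keep $\eps$ and $\ell$ as in \eqref{eq:param}. By \eqref{eq:b0} and regularity, there is a sequence $t_p\to0$ such that $\EE\|b'-b_0\|\leq t_p$ whatever the choice of $\kappa$ and $h$. For large $p$, choose
\[
\kappa:=\max\big(\sqrt{t_p},\tfrac14n^{-1/5}\big),\qquad h:=\lceil\sqrt\kappa\,n\rceil .
\]
Then $h/n\to0$, and \eqref{eq:U} gives $\EE\,U\to0$.

Since $\ph$ is constant on $O(a)$, we have $L(\hat b)\leq L(b')$. On $\G$, the function $L$ is $2\Lambda n$-Lipschitz on $K$, so $L(b')\leq L(b_0)+2\Lambda n\|b'-b_0\|$. By \eqref{eq:growth},
\[
\EE\|\hat b-m_n\|^2\leq\EE\,U+4\Lambda t_p/\kappa+4\PP(\G^c)\to0 .
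\]
The convergence of the risk follows by orthogonality.
\end{proof}

\appendix

\section{Proofs}

\subsection{Reminders on concentration and relative entropy}

We use the following standard facts \cite{BLM}. A $c$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\EE e^{t(F-\EE F)}\leq e^{t^2c^2/2}$. Hence $N$ such functions satisfy
\begin{equation}\label{eq:max}
\EE\max_{i\leq N}|F_i-\EE F_i|\leq c\sqrt{2\log(2N)} .
\end{equation}
Together with $\EE\|X\|_\op\leq\sqrt n+\sqrt p$, the first bound gives the estimate of $\PP(\G^c)$ stated above.

Relative entropy is convex and obeys the chain rule. It also satisfies the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int f\,dQ\leq\KL(Q|P)+\log\int e^f\,dP .
\end{equation}

\subsection{Two preliminary lemmas}

The first lemma says that the design can be averaged out of the penalty.

\begin{lemma}\label{lem:conc}
The variable $\omega:=\sup_{b\in K}|\ph_{\bar X}(b)-\ph(b)|$ satisfies $\EE\,\omega\leq Cn\eps\sqrt{\log(3/\eps)}$.
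\end{lemma}

\begin{proof}
If $X$ and $X'$ have operator norm at most $c_0\sqrt n$ and $Q\in\mathcal Q$, then
\[
\big|\tr(X\Sigma_QX\T)-\tr(X'\Sigma_QX'^{\top})\big|
=\big|\tr\big((X-X')\T(X+X')\Sigma_Q\big)\big|
\leq2c_0\sqrt n\,\eps\,\|X-X'\|_F .
\]
This bound passes to the infimum over $Q$, and the projection $X\mapsto\bar X$ is nonexpansive. So $X\mapsto\ph_{\bar X}(b)$ is $2c_0\sqrt n\,\eps$-Lipschitz for each $b$.

Take an $\eps$-net of $K$ with at most $(3/\eps)^p$ points. Both $\ph_{\bar X}$ and $\ph$ are $\Lambda n$-Lipschitz in $b$, so \eqref{eq:max} yields
\[
\EE\,\omega\leq2\Lambda n\eps+2c_0\sqrt n\,\eps\sqrt{2\log2+2p\log(3/\eps)} .
\]
We conclude using $p\leq\alpha n$.
\end{proof}

The second lemma will supply an element of $\mathcal Q$ close to the posterior.

\begin{lemma}\label{lem:pin}
For each $k\geq0$, $\ \EE\|\Sigma_k\|_F^2\leq(3+\sigma^2)\big(R(k)-R(k+1)\big)$.
\end{lemma}

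\begin{proof}
Write $\Sigma=\Sigma_k$, $x=X_{k+1}$ and $e=y_{k+1}-x\T m_k=x\T(\beta-m_k)+\sigma w_{k+1}$. Conditionally on $\F_k$, the vector $x$ is standard Gaussian and independent of $\beta$. Therefore
\begin{align*}
\EE\big[(\beta-m_k)\T\Sigma x\,e\mid\F_k\big]&=\tr\Sigma^2,\\
\EE\big[\|\Sigma x\|^2e^2\mid\F_k\big]&=(\tr\Sigma+\sigma^2)\tr\Sigma^2+2\tr\Sigma^3\leq(3+\sigma^2)\tr\Sigma^2 .
\end{align*}
The estimator $m_k+\Sigma x\,e/(3+\sigma^2)$ is $\F_{k+1}$-measurable, and its risk is at most $R(k)-\EE\tr\Sigma^2/(3+\sigma^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $P$ be the posterior computed from $(X,y)$ as if the prior were $\Pi$:
\[
dP(x)=Z^{-1}\exp\Big(-\frac{\|y-Xx\|^2}{2\sigma^2}\Big)\,d\Pi(x).
\]
Set $F:=-2\sigma^2\log Z$ and $\lambda:=\kappa n/(2\sigma^2)$. For every $Q$ with $\KL(Q|\Pi)<\infty$, expanding $\int\|y-Xx\|^2dQ$ around $b_Q$ gives
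\begin{equation}\label{eq:gibbs}
\|y-Xb_Q\|^2+\tr(X\Sigma_QX\T)+2\sigma^2\KL(Q|\Pi)=F+2\sigma^2\KL(Q|P).
\end{equation}

\medskip\noindent{\bf Cost of misspecification.}
Let $\tilde\beta:=q(\beta)$. We compare the true law of $(\tilde\beta,X,y)$ with the law of $(\beta,X,y)$ in the model with prior $\Pi$. Expectation in the latter model is denoted $\EE_\Pi$.

Given $\tilde\beta$ and $X$, the true law of $y$ is a mixture of the laws $N(X\beta,\sigma^2I)$. By the chain rule and convexity, the relative entropy of the two joint laws is at most
\[
H+\frac{\EE\|X(\beta-\tilde\beta)\|^2}{2\sigma^2}\leq H':=H+\frac{n\eps^2}{32\sigma^2}.
\]
Let $\tilde P$ be the true law of $\tilde\beta$ given $\F_n$. Applying the chain rule in the other order shows that
\begin{equation}\label{eq:red}
\KL\big(\text{true law of }(X,y)\,\big|\,\text{its law under }\Pi\big)+\EE\KL(\tilde P|P)\leq H'.
\end{equation}

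\medskip\noindent{\bf The reference point.}
By Lemma~\ref{lem:pin} and telescoping, there is $0\leq j<\ell$ such that $\EE\|\Sigma_{n+j}\|_F^2\leq(3+\sigma^2)/\ell$. Let $Q_0$ be the true law of $\tilde\beta$ given $\F_{n+j}$, and let $b_0:=b_{Q_0}$. Since $q_\#\pi\ll\Pi$, we have $b_0\in K$. Moreover $\|b_0-m_{n+j}\|\leq\eps/4$, which gives \eqref{eq:b0}.

Let $u:=\beta-m_{n+j}$ and $\tilde u:=\tilde\beta-b_0$. Given $\F_{n+j}$, their second moments are at most $1$, and that of $u-\tilde u$ is at most $(\eps/4)^2$. Since
\[
\Sigma_{n+j}-\Sigma_{Q_0}=\EE\big[(u-\tilde u)u\T+\tilde u(u-\tilde u)\T\mid\F_{n+j}\big],
\]
this matrix has nuclear norm at most $\eps/2$. Therefore
\begin{equation}\label{eq:Q0}
\EE\tr\Sigma_{Q_0}\geq R(n+\ell)-\frac\eps2,\qquad
\PP\big(\|\Sigma_{Q_0}\|_F>\eps\big)\leq\frac{4(3+\sigma^2)}{\ell\eps^2}.
\end{equation}

Next, $\EE\KL(Q_0|\tilde P)$ is the mutual information between $\tilde\beta$ and the $j$ extra observations, given $\F_n$. It is at most the same quantity for $\beta$. Comparing the extra responses with pure noise bounds the latter by $j\,\EE\|\beta\|^2/(2\sigma^2)$. As $\EE[Q_0\mid\F_n]=\tilde P$, we obtain from \eqref{eq:red}
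\begin{equation}\label{eq:KL0}
\EE\KL(Q_0|P)=\EE\KL(Q_0|\tilde P)+\EE\KL(\tilde P|P)\leq\frac{\ell}{2\sigma^2}+H'.
\end{equation}
In particular $\KL(Q_0|\Pi)<\infty$ almost surely, because $dP/d\Pi$ is bounded above and away from zero.

\medskip\noindent{\bf Validation on the last $h$ rows.}
Let $m':=m_{n-h}$, regarded as a fixed $B$-valued function of the first $n-h$ observations. Define
\[
V:=\frac1\lambda\log\int e^{\lambda\|x-m'\|^2}dP(x)\in[0,4],\qquad
S:=\frac1h\sum_{i=n-h+1}^n(y_i-X_i\T m')^2-\sigma^2 .
\]
Whatever the prior, given $\beta$ and $\F_{n-h}$, the variable $S+\sigma^2$ has the law of $v\chi^2_h/h$, where
\[
v:=\sigma^2+\|\beta-m'\|^2\leq\sigma^2+4 .
\]
Under the true prior this gives $\EE S=R(n-h)$.

For $t\geq0$ we have
\[
\log\EE e^{t(1-\chi_h^2/h)}=t-\frac h2\log\Big(1+\frac{2t}h\Big)\leq\frac{t^2}h .
\]
Under $\Pi$, the measure $P$ is the conditional law of $\beta$ given $(X,y)$. Hence
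\[
\EE_\Pi\,e^{\lambda(V-S)}=\EE_\Pi\,e^{\lambda(\|\beta-m'\|^2-S)}\leq\exp\big(\lambda^2(\sigma^2+4)^2/h\big).
\]
Apply \eqref{eq:DV} to the two laws of $(X,y)$ with $f=\lambda(V-S)$, and use \eqref{eq:red}. This yields
\begin{equation}\label{eq:V}
\EE V\leq R(n-h)+\frac{\lambda(\sigma^2+4)^2}{h}+\frac{H'}\lambda .
\end{equation}

\medskip\noindent{\bf Growth of the objective.}
We work on the event $\G':=\G\cap\{\|\Sigma_{Q_0}\|_F\leq\eps\}$, where $\bar X=X$ and $Q_0\in\mathcal Q$. For every $Q\in\mathcal Q$, inequality \eqref{eq:DV} gives
\[
\|b_Q-m'\|^2+\tr\Sigma_Q=\int\|x-m'\|^2dQ\leq V+\frac1\lambda\KL(Q|P).
\]
Multiplying by $\kappa n=2\sigma^2\lambda$, we get
\begin{equation}\label{eq:key}
2\sigma^2\KL(Q|P)-\kappa n\tr\Sigma_Q\geq\kappa n\big(\|b_Q-m'\|^2-V\big).
\end{equation}

Let $b\in K$. Using successively \eqref{eq:lip}, \eqref{eq:gibbs} and \eqref{eq:key},
\begin{align*}
\|y-Xb\|^2+\ph_X(b)
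&\geq F+\inf_{Q\in\mathcal Q}\big\{2\sigma^2\KL(Q|P)-\kappa n\tr\Sigma_Q+n\|b-b_Q\|\big\}\\
&\geq F-\kappa nV+\inf_{Q\in\mathcal Q}\big\{\kappa n\|b_Q-m'\|^2+n\|b-b_Q\|\big\}\\
&\geq F-\kappa nV+\kappa n\|b-m'\|^2 .
\end{align*}
The last step holds because $x\mapsto\|x-m'\|^2$ is $4$-Lipschitz on $B$ and $\kappa\leq1/4$. In the other direction, choosing $Q=Q_0$ in Definition~\ref{def:penalty} and using \eqref{eq:gibbs} gives
\[
\|y-Xb_0\|^2+\ph_X(b_0)\leq F+2\sigma^2\KL(Q_0|P)-\kappa n\tr\Sigma_{Q_0}.
\]
Replacing $\ph_X$ by $\ph$ costs at most $\omega$ in each bound. Subtracting, we obtain on $\G'$, for all $b\in K$,
\begin{equation}\label{eq:U0}
\|b-m'\|^2\leq\frac{L(b)-L(b_0)}{\kappa n}+U_0,\qquad
U_0:=V-\tr\Sigma_{Q_0}+\frac{\KL(Q_0|P)}\lambda+\frac{2\omega}{\kappa n}.
\end{equation}

\medskip\noindent{\bf Conclusion.}
On $\G'$, taking $b=b_0$ in \eqref{eq:U0} shows that $U_0\geq0$. Outside $\G'$ we have $U_0\geq-1$ and $\|b-m'\|^2\leq4$. So $U_1:=U_0+5\cdot1_{(\G')^c}$ is nonnegative, and in both cases
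\[
\|b-m'\|^2\leq U_1+\frac{(L(b)-L(b_0))_+}{\kappa n}.
\]
Thus \eqref{eq:growth} holds with $U:=2U_1+2\|m'-m_n\|^2$.

By \eqref{eq:Q0}, \eqref{eq:KL0}, \eqref{eq:V} and Lemma~\ref{lem:conc},
\[
\EE\,U_1\leq R(n-h)-R(n+\ell)+C\Big(\frac{\kappa n}h+\frac{\ell+H}{\kappa n}+\frac\eps\kappa\sqrt{\log\frac3\eps}+\frac1{\ell\eps^2}+e^{-n/2}\Big).
\]
The last term can be dropped, since $\kappa n/h+\ell/(\kappa n)\geq2/\sqrt n$. Finally, $\EE\|m'-m_n\|^2=R(n-h)-R(n)$ is at most $R(n-h)-R(n+\ell)$, which gives \eqref{eq:U}. \qed

\subsection{Proof of Lemma~\ref{lem:self}}\label{app:self}

We use the parameters \eqref{eq:param}. By assumption $\Delta(n)\to0$, so $\EE\,U\to0$ by \eqref{eq:rate}. Here $K=p^{-1/2}I^{p'}$, where $I\subset[-1,1]$ is the convex hull of the support of $\nu$. For $c\in K$, let
\[
D(c):=\min_{b\in O(c)}n^{-1/2}\|X(\beta-b)+\sigma w\|,\qquad
d(c,\beta):=\EE[D(c)\mid\beta],\qquad d(c):=\EE D(c).
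\]

\medskip\noindent{\bf Uniform concentration.}
Given $\beta$, each $D(c)$ is a $Cn^{-1/2}$-Lipschitz function of $(X,w)$. As a function of $c$, it is permutation-invariant and $n^{-1/2}\|X\|_\op$-Lipschitz. Rounding the coordinates shows that, up to permutations, $K$ has an $n^{-1/3}$-net with at most $\exp(Cn^{1/3}\log n)$ points. By \eqref{eq:max},
\[
\EE\sup_{c\in K}|D(c)-d(c,\beta)|\leq Cn^{-1/3}\sqrt{\log n}.
\]

The function $d(c,\cdot)$ is $c_0$-Lipschitz. It is permutation-invariant because the columns of $X$ are exchangeable. Hence $\sup_c|d(c,\beta)-d(c)|$ is at most $c_0\,\EE[\dist(\beta,O(\beta^*))\mid\beta]$, where $\beta^*$ is an independent copy of $\beta$.

Let $F_1$ and $F_2$ be the empirical distribution functions of the coordinates of $\sqrt p\,\beta$ and $\sqrt p\,\beta^*$. Matching the sorted coordinates, which lie in $[-1,1]$, gives
\[
\dist(\beta,O(\beta^*))^2\leq2\int_{-1}^1|F_1-F_2| .
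\]
The right-hand side has mean $O(p^{-1/2})$. Altogether, $\zeta:=\sup_{c\in K}|D(c)-d(c)|$ satisfies $\EE\,\zeta=O(n^{-1/4})$.

\medskip\noindent{\bf Choice of the orbit.}
Let $a^\circ$ minimize the continuous deterministic function $d(c)^2+\ph(c)/n$ on $K$, and let $b^\circ\in O(a^\circ)$ attain $D(a^\circ)$. The function $d$ is bounded by $C$, and so is $D$ on $\G$. Since $\ph$ is permutation-invariant, on $\G$ we have
\[
\frac{L(b_0)}n\geq D(b_0)^2+\frac{\ph(b_0)}n
\geq d(a^\circ)^2+\frac{\ph(a^\circ)}n-C\zeta
\geq\frac{L(b^\circ)}n-2C\zeta .
\]
As $\EE\,\zeta/\kappa=O(n^{-1/20})$, inequality \eqref{eq:growth} shows that $\|b^\circ-m_n\|\to0$ in probability. This is the first claim. The second follows with $\varrho_p:=d(a^\circ)$, because $n^{-1/2}\|y-Xb^\circ\|=D(a^\circ)$ and $\|X\|_\op\leq c_0\sqrt n$ on $\G$. \qed

\subsection{Proof of Lemma~\ref{lem:cavity}}\label{app:cavity}

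Let $\xi$ be the first column of $X$, let $X'$ consist of the other columns, and let $\beta'$ consist of the last $p-1$ coordinates of $\beta$. Set $y':=X'\beta'+\sigma w$. The \emph{reduced model} $(\beta',X',y')$ is independent of $(\xi,\theta_1)$.

Denote its Bayes risk by $R'$, and that of the full model in dimension $p$ by $R_p$. The reduced model is obtained from the full one by revealing $\theta_1$. After rescaling, it is also the full model in dimension $p-1$ with a larger noise level. Hence
\[
\frac{p-1}pR_{p-1}(k)\leq R'(k)\leq R_p(k),
\]
and Lemma~\ref{lem:self} applies to the reduced model.

\medskip\noindent{\bf Overlaps of the residuals.}
Let $x,x^1,x^2$ be independent draws from the reduced posterior, and let $\langle\cdot\rangle$ denote the average over these draws. Put $z:=(y'-X'x)/(\sigma^2\sqrt p)$, define $z^1$ and $z^2$ likewise, and set $\bar z:=\langle z\rangle$. Convergence in probability refers to the joint law of the data and the draws.
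\begin{enumerate}[\rm(i)]
\item Since $(x,X',y')$ has the same law as $(\beta',X',y')$, the vector $z$ has the law of $w/(\sigma\sqrt p)$. So $\|z\|^2\to\delta/\sigma^2$ in probability. For each $t>0$, $\EE e^{t\|z\|^2}$ stays bounded as $p\to\infty$, and by Jensen's inequality so does $\EE e^{t\|\bar z\|^2}$.
\item By Lemma~\ref{lem:self}, $\|\bar z\|^2$ differs from a bounded deterministic sequence by a term that tends to zero in probability. Passing to a subsequence, we may assume that $\|\bar z\|^2\to s$ in probability for some $s\geq0$.
\item The conditional covariance of $z$ is $X'\Sigma'X'^{\top}/(\sigma^4p)$, where $\Sigma'$ is the reduced posterior covariance. Its Frobenius norm tends to zero in probability by Lemma~\ref{lem:pin}, since $R'(n)-R'(n+1)\to0$. Computing conditional variances, we find that $(z^1)\T z^2\to s$ and $z\T\bar z\to s$ in probability.
\end{enumerate}

\medskip\noindent{\bf The likelihood of one coefficient.}
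We have $y-\xi t/\sqrt p=y'+(\theta_1-t)\xi/\sqrt p$. So the law of $\theta_1$ given $(X,y)$ has a density with respect to $\nu$ proportional to $t\mapsto A(\theta_1-t)$, where
\[
A(u):=\Big\langle\exp\Big(-u\,\xi\T z-\frac{u^2\|\xi\|^2}{2\sigma^2p}\Big)\Big\rangle .
\]
For $|u|\leq2$, we compare $A$ with
\[
A_1(u):=\big\langle e^{-u\,\xi\T z-u^2\|z\|^2/2}\big\rangle,\qquad
A_2(u):=e^{-u\,\xi\T\bar z-u^2\|\bar z\|^2/2}.
\]
Both $\|\xi\|^2/(\sigma^2p)$ and $\|z\|^2$ tend to $\delta/\sigma^2$ in probability. Moreover $\EE e^{-2u\xi\T z}=\EE e^{2u^2\|z\|^2}$ is bounded. The Cauchy--Schwarz inequality thus gives $\EE|A(u)-A_1(u)|\to0$.

Integrating over $\xi$,
\[
\EE\big(A_1(u)-A_2(u)\big)^2=\EE\Big\langle e^{u^2(z^1)\T z^2}-2e^{u^2z\T\bar z}+e^{u^2\|\bar z\|^2}\Big\rangle .
\]
This tends to zero by (ii) and (iii), with uniform integrability provided by (i). Both limits are uniform in $|u|\leq2$. As $\theta_1$ is independent of the functions $A$ and $A_2$, it follows that
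\begin{equation}\label{eq:lik}
\EE\int\big|A(\theta_1-t)-A_2(\theta_1-t)\big|\,d\nu(t)\to0 .
\end{equation}

\medskip\noindent{\bf Identification of the limit.}
Write $\xi\T\bar z=\|\bar z\|G$, with $G$ standard Gaussian and independent of $\theta_1$ and of the reduced model. As a function of $t$, $A_2(\theta_1-t)$ is proportional to
\[
\exp\Big(-\tfrac12\big(\|\bar z\|\theta_1+G-\|\bar z\|t\big)^2\Big).
\]
It is also at least $\exp(-2\|\bar z\||G|-2\|\bar z\|^2)$, which is bounded away from zero in probability. By \eqref{eq:lik}, (ii) and the continuity of $(s,u)\mapsto\eta_s(u)$,
\[
\sqrt p\,(m_n)_1-\eta_s(\sqrt s\,\theta_1+G)\to0\qquad\text{in probability.}
\]
Both terms are bounded by $1$. By exchangeability, $R(n)=\EE(\theta_1-\sqrt p\,(m_n)_1)^2\to\mmse(s)$, so that $\mmse(s)=r$.

The derivative of $\mmse$ at $s>0$ is minus the expected square of the posterior variance \cite{GWSV}. As $\nu$ is not a point mass, $\mmse$ is strictly decreasing. Hence $s$ is unique and does not depend on the subsequence, and the whole sequence converges. \qed

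\end{document}
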